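\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\un}{\mathsf{u}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\trits}{\{0,\un,1\}}
\newcommand{\size}{\mathsf{size}}
\newcommand{\depth}{\mathsf{depth}}
\newcommand{\sizeand}{\size^{\un}_{\wedge}}
\newcommand{\sizepu}{\size^{\un}_{\mathrm{pu}}}
\newcommand{\df}{\mathrm{d}f}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}

\title{On the Worst-Case Complexity of Hazard-Free Formulas}
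\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how large a \emph{hazard-free formula} for an $n$-variable Boolean function may have to be.

Our main result is that every such function has a hazard-free formula of size $O(2.47^n)$ and depth $1.305n+O(1)$. The best previous size bound for all functions was $2\cdot 3^n-1$, due to Ikenmeyer, Komarath and Saurabh (ITCS 2023). London Arazi and Shpilka (ICALP 2025) obtained an exponential improvement for random functions only.

We also determine the power of conjunctions and disjunctions of unate formulas, the class behind the hazard-derivatives upper bound of London Arazi and Shpilka. In the worst case, the smallest hazard-free formula in this class has size $(5/2)^n$ up to a polynomial factor, so our main construction necessarily leaves the class. For a random function the size is $2^n n^{\log\log n-\Theta(1)}$, which improves their bound of $2^n n^{(1-o(1))\log n}$.

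Whether size $2^{(1+o(1))n}$ suffices for every function remains open.
\end{abstract}

\section{Introduction}

Signals in a physical circuit travel along different paths at different speeds. While some inputs are switching, the output may therefore flicker, even if the inputs that stay fixed already determine its value. Such a glitch is called a \emph{hazard}. Huffman \cite{Huf57} showed that every Boolean function can be implemented without hazards. The cost of doing so became a topic in complexity theory with the work of Ikenmeyer et al.\ \cite{IKL+19}, who proved that hazard-free complexity and monotone complexity coincide on monotone functions.

Hazards are modeled in Kleene's three-valued logic \cite{Kle52,Eic65}. An \emph{unstable} value $\un$ is added to the \emph{stable} values $0$ and $1$. The gates $\wedge$ and $\vee$ compute the minimum and the maximum in the order $0<\un<1$, and $\neg\un=\un$.

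\begin{definition}[Hazard-free formula]
A \emph{resolution} of $\alpha\in\trits^n$ is a Boolean string that agrees with $\alpha$ on its stable coordinates. The resolutions form a subcube $R(\alpha)$. For $f:\bits^n\to\bits$, put $\tilde f(\alpha)=b$ if $f$ is identically $b$ on $R(\alpha)$, and $\tilde f(\alpha)=\un$ if $f$ is not constant there. A De Morgan formula $F$ is a \emph{hazard-free formula for $f$} if $F(\alpha)=\tilde f(\alpha)$ for all $\alpha\in\trits^n$. We write $\size^\un_F(f)$ for the least number of leaves in such a formula.
\end{definition}

\begin{definition}[Implicants and implicates]
A string $\alpha$ is an \emph{implicant} of $f$ if $\tilde f(\alpha)=1$, and an \emph{implicate} if $\tilde f(\alpha)=0$. It is \emph{prime} if replacing any one of its stable coordinates by $\un$ destroys this property.
\end{definition}

\subsection{Universal upper bounds}

For circuits, avoiding hazards costs only a constant factor in the worst case: Jukna \cite{Juk21} gave hazard-free circuits of size $O(2^n/n)$ for all functions. For formulas the known bounds are exponentially far apart. Counting shows that almost all functions need size $(1-o(1))2^n/\log n$ \cite{RS42}. Huffman's DNF of all prime implicants has size $O(\sqrt n\,3^n)$. Ikenmeyer, Komarath and Saurabh \cite{IKS23} lowered this to $2\cdot 3^n-1$ by substituting the truth table of $f$ into a hazard-free formula for the multiplexer. They proved that their multiplexer formula is optimal, so this route goes no further. To our knowledge, theirs is the best previous bound that holds for all functions.

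London Arazi and Shpilka showed that most functions are much easier.

\begin{theorem}[Upper bound for most functions \cite{LS25}]\label{thm:LS-random}
With high probability, a uniformly random $f:\bits^n\to\bits$ satisfies $\size^\un_F(f)\le 2^n\cdot n^{(1-o(1))\log n}$.
\end{theorem}

Their proofs use the fact that a random function is constant only on subcubes of logarithmic dimension, and so do not apply to arbitrary functions. They ask whether the bound $2^{(1+o(1))n}$ holds in the worst case. Even the following weaker possibility, raised in \cite[Section 1.2]{IKS23}, was unsettled.

\begin{question}\label{q:below-three}
Is there a constant $c<3$ such that $\size^\un_F(f)=O(c^n)$ for every $f:\bits^n\to\bits$?
\end{question}

\subsection{The hazard-derivatives upper bound}

Write $y^T$ for the string $y\in\bits^n$ with the coordinates in $T\subseteq[n]$ flipped. The \emph{hazard-derivative} of $f$ at $y$ \cite{IKL+19} is the monotone function of $T$ given by
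\[
\df(y;T)=1 \iff f(y^S)\ne f(y)\text{ for some }S\subseteq T .
\]
One of the proofs of Theorem~\ref{thm:LS-random} goes through the next result, in which $\size^+_F$ denotes monotone formula size.

\begin{theorem}[Hazard-derivatives upper bound \cite{LS25}]\label{thm:LS-derivative}
Suppose that $X\subseteq f^{-1}(0)$ contains a resolution of every prime implicate of $f$, or that $X\subseteq f^{-1}(1)$ contains a resolution of every prime implicant of $f$. Then $\size^\un_F(f)\le\sum_{y\in X}\size^+_F(\df(y;\cdot))$.
\end{theorem}

This bound is realized by formulas of a particular shape (see Remark~\ref{rem:derivative}), which Huffman's DNF also has.

\begin{definition}[Piecewise unate formula]
A formula is \emph{unate} if no variable occurs in it both positively and negatively. It is \emph{piecewise unate} if it is a conjunction of unate formulas or a disjunction of unate formulas. We write $\sizepu(f)$ for the least size of a piecewise unate hazard-free formula for $f$.
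\end{definition}

\begin{question}\label{q:pu}
How large is $\sizepu(f)$ in the worst case, and how large is it for a random function?
\end{question}

\subsection{Our results}

\paragraph{A universal formula upper bound for all Boolean functions.}
Our main theorem answers Question~\ref{q:below-three} affirmatively.

\begin{theorem}[Upper bound for all functions]\label{thm:main}
Every $f:\bits^n\to\bits$ has a hazard-free formula of size $O(2.47^n)$ and depth at most $1.305\,n+O(1)$.
\end{theorem}

Thus every $n$-variable function, and not only a typical one, is exponentially easier than the multiplexer with $n$ selector bits. The earlier constructions give depth $n\log 3+O(\log n)$, where $\log 3\approx1.585$. We do not reach the bound $2^{(1+o(1))n}$ that \cite{LS25} ask about.

\paragraph{The power of piecewise unate formulas.}
We answer both parts of Question~\ref{q:pu} up to polynomial factors.

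\begin{theorem}[Worst case]\label{thm:pu-worst}
Every $f:\bits^n\to\bits$ satisfies
\[
\sizepu(f)\le \frac n5\left(\frac52\right)^n+n2^{n-1},
\]
and some $f:\bits^n\to\bits$ satisfies $\sizepu(f)=\Omega\big(n^{-3/2}(5/2)^n\big)$.
\end{theorem}

The upper bound is attained by an AND-OR-AND formula, and its short proof already settles Question~\ref{q:below-three}. The lower bound shows that Theorem~\ref{thm:main} cannot be obtained from Theorem~\ref{thm:LS-derivative}, whatever set $X$ and monotone formulas are used.

\begin{theorem}[Random functions]\label{thm:pu-random}
With high probability, a uniformly random $f:\bits^n\to\bits$ satisfies
\[
2^n\cdot n^{\log\log n-1-o(1)}\le\sizepu(f)\le 2^n\cdot n^{\log\log n-0.9}.
\]
In particular, $\size^\un_F(f)\le 2^n\cdot n^{\log\log n-0.9}$.
\end{theorem}

This sharpens Theorem~\ref{thm:LS-random}. We note that an upper bound of $2^n n^{(1+o(1))\log\log n}$ can also be read off Huffman's DNF, using the classical estimates on the number of prime implicants that go back to Glagolev \cite{Gla64}. Theorem~\ref{thm:pu-random} adds the more precise exponent and a lower bound for the whole class.

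\paragraph{Techniques.}
We start, as in \cite{LS25}, from a conjunction of hazard-derivatives, each written as a DNF. We fix a \emph{center} $\sigma\in\bits^n$ and make each implicate the responsibility of its resolution nearest to $\sigma$. Most terms can then be replaced by single literals. The terms correspond to subcubes, and for a random center a term of dimension $t$ survives with probability $2^{-t}$. This turns $3=2+1$ into $5/2=2+1/2$.

To go below $5/2$, we divide the implicants among exponentially many centers. Near a given point, either the implicants are unstable in many different directions, which eliminates terms, or there are few of them and we list them explicitly.

We count terms by recovering a minimal set from the point at which it ends. This idea is borrowed from the encoding arguments of Alweiss, Lovett, Wu and Zhang \cite{ALWZ21} and the minimal fragments of Park and Pham \cite{PP24}. The centers come from the standard random covering argument. Our proofs are self-contained.

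\subsection{Organization of the paper}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:center} gives the basic construction and the upper bounds of Theorems~\ref{thm:pu-worst} and~\ref{thm:pu-random}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:universal}, and the two lower bounds in Section~\ref{sec:lower}. Section~\ref{sec:open} lists open problems.

\section{Preliminaries}\label{sec:prelim}

We write $\log$ for the base $2$ logarithm and assume $n\ge1$. A formula is a binary tree of $\wedge$ and $\vee$ gates whose leaves are literals or constants. Its size is its number of leaves. De Morgan's laws hold in Kleene's logic, so placing negations at the leaves loses nothing.

For $\alpha\in\trits^n$, let $U(\alpha)$ be its set of unstable coordinates. We call $|U(\alpha)|$ the \emph{dimension} of $\alpha$, and say that $\alpha$ \emph{covers} $z$ if $z\in R(\alpha)$. There are $\binom nt2^{n-t}$ strings of dimension $t$. For $\sigma\in\bits^n$ and a ternary or Boolean string $\alpha$, let
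\[
D_\sigma(\alpha):=\{i\in[n]:\alpha_i=\neg\sigma_i\}
\]
be the set of stable coordinates on which $\alpha$ disagrees with $\sigma$. For $y\in\bits^n$, let $\ell_{y,i}$ be the literal on $x_i$ that is false at $y$. So $\ell_{y,i}(\alpha)=0$ if $\alpha_i=y_i$, and $\ell_{y,i}(\alpha)=1$ if $\alpha_i=\neg y_i$.

\begin{fact}[Criterion for hazard-freeness]\label{fact:criterion}
Let $F$ be a formula.
\begin{enumerate}
\item If $F(\alpha)$ is stable, then replacing unstable coordinates of $\alpha$ by stable values does not change it.
\item $F$ is a hazard-free formula for $f$ if and only if it outputs $1$ on every implicant of $f$ and $0$ on every implicate of $f$.
\end{enumerate}
\end{fact}
\begin{proof}
The first item follows by induction on $F$. In the second, the condition is clearly necessary. If it holds, then $F$ agrees with $f$ on Boolean inputs, and the first item forces $F(\alpha)=\un$ whenever $\tilde f(\alpha)=\un$.
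\end{proof}

\begin{fact}[Balancing]\label{fact:balance}
A formula with $S$ leaves and at most $L$ layers of unbounded fan-in gates can be written as a binary formula with the same leaves, the same values on $\trits^n$, and depth at most $\log S+L$.
\end{fact}
\begin{proof}
The operations $\wedge$ and $\vee$ are associative and commutative on $\trits$. By Kraft's inequality, subformulas of depths $d_1,\dots,d_m$ can be joined by a binary tree into a formula of depth at most $\lceil\log\sum_j2^{d_j}\rceil$. Induction on $L$ now gives $2^{\depth}\le2^LS$.
\end{proof}

We write $\sizeand(f)$ for the least size of a hazard-free formula for $f$ that is a conjunction of unate formulas. By De Morgan's laws,
\[
\sizepu(f)=\min\{\sizeand(f),\sizeand(\neg f)\}.
\]

\section{Orienting the hazard-derivatives}\label{sec:center}

In this section we associate a hazard-free formula with every function and every center, and then choose the center at random.

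\subsection{The construction}

Let $f$ be non-constant. For $y\in f^{-1}(0)$, let $M_f(y)$ be the family of inclusion-minimal sets $T$ with $f(y^T)=1$. These are the minterms of $\df(y;\cdot)$. The family is nonempty, and so is each of its members.

\begin{definition}[The formula with center $\sigma$]\label{def:formula}
For $\sigma\in\bits^n$, let
\[
\cT_\sigma(f):=\{(y,T): f(y)=0,\ T\in M_f(y),\ T\cap D_\sigma(y)=\emptyset\},
\]
and define
\[
F_\sigma(f):=\bigwedge_{y\in f^{-1}(0)}G_y,
\qquad\text{where}\qquad
G_y:=\bigvee_{i\in D_\sigma(y)}\ell_{y,i}\ \vee\bigvee_{T:\,(y,T)\in\cT_\sigma(f)}\ \bigwedge_{i\in T}\ell_{y,i}.
\]
\end{definition}

Each $G_y$ is unate. It is a nonempty disjunction, since if $D_\sigma(y)=\emptyset$ then every member of $M_f(y)$ contributes a term.

\begin{example}
Let $f=(\neg x_1\wedge x_2)\vee(x_1\wedge x_3)$ and $\sigma=000$. The zeros of $f$ are $000$, $001$, $100$ and $110$. In this order, they give
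\[
F_\sigma(f)=\big(x_2\vee(x_1\wedge x_3)\big)\wedge(\neg x_3\vee x_1\vee x_2)\wedge(\neg x_1\vee x_3)\wedge(\neg x_1\vee\neg x_2\vee x_3).
\]
Here $M_f(100)=\{\{3\},\{1,2\}\}$. The set $\{1,2\}$ meets $D_\sigma(100)=\{1\}$, so its term $\neg x_1\wedge x_2$ is absorbed by the literal $\neg x_1$.
\end{example}

\begin{lemma}[Correctness and size]\label{lem:formula}
For every $\sigma\in\bits^n$, the formula $F_\sigma(f)$ is a hazard-free formula for $f$, and its size is at most
\[
n2^{n-1}+\sum_{(y,T)\in\cT_\sigma(f)}|T|.
\]
\end{lemma}
\begin{proof}
We verify the criterion of Fact~\ref{fact:criterion}.

Let $\alpha$ be an implicant and let $y\in f^{-1}(0)$. Put $T_0:=D_y(\alpha)$. Then $\alpha$ covers $y^{T_0}$, so $f(y^{T_0})=1$, and $T_0$ contains some $T\in M_f(y)$. We have $\ell_{y,i}(\alpha)=1$ for all $i\in T$. If $T$ meets $D_\sigma(y)$, then one of the single literals of $G_y$ equals $1$. Otherwise the term of $T$ appears in $G_y$ and equals $1$. Hence $G_y(\alpha)=1$ for every $y\in f^{-1}(0)$.

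Let $\beta$ be an implicate, and let $y$ be its resolution with $y_i=\sigma_i$ for all $i\in U(\beta)$. Then $f(y)=0$, and $\ell_{y,i}(\beta)=0$ for every $i\notin U(\beta)$. Since $D_\sigma(y)$ is disjoint from $U(\beta)$, all the single literals of $G_y$ vanish on $\beta$. No $T\in M_f(y)$ is contained in $U(\beta)$, as otherwise $\beta$ would cover the point $y^T\in f^{-1}(1)$. So all the other terms vanish as well, and $G_y(\beta)=0$.

Finally, the number of single literals is at most $\sum_{y\in\bits^n}|D_\sigma(y)|=n2^{n-1}$.
\end{proof}

\subsection{A random center}

For $t\ge1$, let $N_t(f)$ be the number of $t$-dimensional subcubes that contain exactly one point of $f^{-1}(1)$. The link between such subcubes and the minterms of the hazard-derivatives was observed in \cite{LS25}.

\begin{proposition}[Averaging over the center]\label{prop:average}
Every $f:\bits^n\to\bits$ satisfies
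\[
\sizeand(f)\le n2^{n-1}+\sum_{t=1}^nt\,2^{-t}N_t(f).
\]
\end{proposition}
\begin{proof}
Constant functions have size $1$, so assume that $f$ is non-constant. Consider a pair $(y,T)$ with $f(y)=0$ and $T\in M_f(y)$. By minimality, $y^T$ is the only point of $f^{-1}(1)$ in the subcube $\{y^S:S\subseteq T\}$. This subcube therefore determines both $T$ and $y^T$, and hence the pair. So at most $N_t(f)$ pairs have $|T|=t$.

The pair belongs to $\cT_\sigma(f)$ exactly when $\sigma$ agrees with $y$ on $T$. For a uniformly random $\sigma$ this has probability $2^{-|T|}$. By Lemma~\ref{lem:formula}, the stated quantity bounds the expected size of $F_\sigma(f)$, so it bounds the size for some $\sigma$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:pu-worst}]
Since $N_t(f)\le\binom nt2^{n-t}$,
\[
\sum_{t=1}^nt\,2^{-t}N_t(f)\le2^n\sum_{t=1}^nt\binom nt4^{-t}=2^n\cdot\frac n4\left(\frac54\right)^{n-1}=\frac n5\left(\frac52\right)^n.\qedhere
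\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:pu-random}]
For a uniformly random $f$,
\[
\mathbb E[N_t(f)]=\binom nt2^{n-t}\cdot2^t\cdot2^{-2^t}\le2^n\cdot2^{t\log n-2^t}.
\]
Over real $t$, the expression $t\log n-2^t$ is maximized when $2^t=\log e\cdot\log n$. Its value there is
\[
(\log\log n+\log\log e-\log e)\log n\le(\log\log n-0.91)\log n.
\]
As $\sum_{t\ge1}t2^{-t}=2$, Proposition~\ref{prop:average} gives $\mathbb E[\sizeand(f)]\le3\cdot2^n n^{\log\log n-0.91}$ for large $n$. By Markov's inequality, $\sizeand(f)\le2^nn^{\log\log n-0.9}$ with probability at least $1-3n^{-0.01}$.
\end{proof}

\section{A universal formula upper bound for all Boolean functions}\label{sec:universal}

In this section we prove Theorem~\ref{thm:main}. The formula is a disjunction of many parts. Each part rejects all implicates of $f$ and accepts the implicants that have a given dimension and lie at a given distance from one center.

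Fix a non-constant $f$ and a dimension $a\in\{0,\dots,n\}$. Set
\[
p:=\left\lfloor\frac{n-a}4\right\rfloor,\qquad h:=a+p,\qquad\kappa:=\frac{81}{80},
\]
and note that $3p\le n-h$. For a center $\sigma$, let $\cA_{a,\sigma}$ be the set of implicants $\alpha$ of $f$ with $|U(\alpha)|=a$ and $|D_\sigma(\alpha)|=p$.

\subsection{Choosing the centers}

\begin{lemma}[Few centers suffice]\label{lem:centers}
There is a set $\Sigma_a$ of $O(n^2(27/16)^p)$ centers such that every implicant of dimension $a$ lies in $\cA_{a,\sigma}$ for some $\sigma\in\Sigma_a$.
\end{lemma}
\begin{proof}
Fix an implicant of dimension $a$. It lies in $\cA_{a,\sigma}$, for a uniformly random $\sigma$, with probability
\[
q=\binom{n-a}p2^{-(n-a)}\ge\binom{4p}p2^{-4p-3}\ge\frac1{8(n+1)}\left(\frac{16}{27}\right)^p.
\]
The last step holds because $\binom{4p}p(1/4)^p(3/4)^{3p}$ is the largest of the $4p+1$ terms in the expansion of $(1/4+3/4)^{4p}$. If we draw $\lceil2n/q\rceil$ independent centers, then the probability that some implicant of dimension $a$ is missed is at most $3^ne^{-2n}<1$.
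\end{proof}

\subsection{The implicants near one center}

Fix $\sigma$ as well. A string $\alpha\in\cA_{a,\sigma}$ covers $z$ if and only if
\begin{equation}\label{eq:interval}
D_\sigma(\alpha)\subseteq D_\sigma(z)\subseteq D_\sigma(\alpha)\cup U(\alpha).
\end{equation}
The two outer sets have sizes $p$ and $h$, and together they determine $\alpha$.

\begin{definition}[The kernel at a point]
For $\cK\subseteq\cA_{a,\sigma}$, let $g_\cK$ be the Boolean function that accepts exactly the points covered by members of $\cK$. The \emph{kernel} of $\cK$ at $z\in g_\cK^{-1}(1)$ is
\[
S_\cK(z):=\bigcap\{D_\sigma(\alpha):\alpha\in\cK\text{ covers }z\}.
\]
\end{definition}

We have $g_\cK\le f$, so $g_\cK$ is non-constant whenever $\cK\ne\emptyset$. The next lemma shows that small kernels make the formula $F_\sigma(g_\cK)$ small. It involves no averaging over $\sigma$, which matters because $\cK$ depends on $\sigma$.

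\begin{lemma}[Terms lie inside kernels]\label{lem:kernel}
For every nonempty $\cK\subseteq\cA_{a,\sigma}$,
\[
|\cT_\sigma(g_\cK)|\le\sum_{z\in g_\cK^{-1}(1)}2^{|S_\cK(z)|}.
\]
\end{lemma}
\begin{proof}
Let $(y,T)\in\cT_\sigma(g_\cK)$ and put $z:=y^T$, so that $g_\cK(z)=1$. The pair is determined by $z$ and $T$, so it suffices to show that $T\subseteq S_\cK(z)$.

Let $i\in T$ and let $\alpha\in\cK$ cover $z$. By the minimality of $T$, we have $g_\cK(z^{\{i\}})=0$. Thus $\alpha$ does not cover $z^{\{i\}}$, which means that $\alpha_i$ is stable and equals $z_i$. Since $T\cap D_\sigma(y)=\emptyset$, we also have $z_i=\neg y_i=\neg\sigma_i$. Therefore $i\in D_\sigma(\alpha)$.
\end{proof}

Using only the trivial bound $|S_\cK(z)|\le p$ would lead to the base $5/2$ again. In that calculation the expensive points $z$ are those for which $|D_\sigma(z)|$ is close to $h$ and the kernel has size close to $p$. At such a point, both outer sets in \eqref{eq:interval} are almost determined, so few implicants cover it. We remove these implicants one point at a time.

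\begin{lemma}[Peeling]\label{lem:peel}
There is a partition $\cA_{a,\sigma}=\cK\cup\cL$ such that
\[
\sum_{z\in g_\cK^{-1}(1)}2^{|S_\cK(z)|}\le\kappa^{-n}\,2^p\left(\frac32\right)^h\left(\frac53\right)^n
\qquad\text{and}\qquad
|\cL|\le2\kappa^{7n}\binom nh1.07^h.
\]
\end{lemma}
\begin{proof}
Start with $\cK=\cA_{a,\sigma}$ and $\cL=\emptyset$. Call a point $z\in g_\cK^{-1}(1)$ \emph{heavy} if
\begin{equation}\label{eq:heavy}
2^{|S_\cK(z)|}\left(\frac32\right)^{|D_\sigma(z)|}>\kappa^{-n}\,2^p\left(\frac32\right)^h.
\end{equation}
As long as a heavy point exists, choose one and move all members of $\cK$ that cover it to $\cL$. Heaviness always refers to the current $\cK$. A chosen point is no longer covered by $\cK$, so no point is chosen twice and the process ends.

At the end, no point satisfies \eqref{eq:heavy}. The first inequality follows, because
\[
\sum_{z\in\bits^n}(2/3)^{|D_\sigma(z)|}=(5/3)^n.
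\]

For the second inequality, consider the step at which $z$ is chosen, and write
\[
|D_\sigma(z)|=h-j,\qquad|S_\cK(z)|=p-k.
\]
By \eqref{eq:interval} we have $0\le j\le a$ and $k\ge0$, and \eqref{eq:heavy} says that
\begin{equation}\label{eq:jk}
2^k(3/2)^j<\kappa^n.
\end{equation}
Let $\alpha$ be moved at this step. The set $D_\sigma(\alpha)$ has size $p$ and lies between $S_\cK(z)$ and $D_\sigma(z)$, which leaves at most $\binom{a-j+k}k\le\binom{a+k}k$ choices. The set $D_\sigma(\alpha)\cup U(\alpha)$ has size $h$ and contains $D_\sigma(z)$, which leaves at most $\binom{n-h+j}j$ choices. For a given $j$ there are $\binom n{h-j}$ possible points $z$, and
\[
\binom n{h-j}\binom{n-h+j}j=\binom nh\binom hj.
\]
Consequently,
\[
|\cL|\le\binom nh\sum_{(j,k)\text{ satisfying }\eqref{eq:jk}}\binom hj\binom{a+k}k.
\]
Put $\mu:=(2/3)^7$ and $\nu:=2^{-7}$. Raising \eqref{eq:jk} to the seventh power gives $1<\kappa^{7n}\mu^j\nu^k$. We insert this factor and then sum over all $j,k\ge0$:
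\[
|\cL|\le\kappa^{7n}\binom nh\sum_{j\ge0}\binom hj\mu^j\sum_{k\ge0}\binom{a+k}k\nu^k
=\kappa^{7n}\binom nh\frac{(1+\mu)^h}{(1-\nu)^{a+1}}.
\]
The claim follows from $a\le h$, $\frac1{1-\nu}\le2$ and $\frac{1+\mu}{1-\nu}=\frac{2315}{2187}\cdot\frac{128}{127}<1.07$.
\end{proof}

\subsection{Assembling the formula}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $f$ is non-constant. For an implicant $\alpha$, let $C_\alpha$ be the conjunction of the literals that equal $1$ on $\alpha$. For each $a$ and each $\sigma\in\Sigma_a$ with $\cA_{a,\sigma}\ne\emptyset$, take the partition from Lemma~\ref{lem:peel} and put
\[
H_{a,\sigma}:=F_\sigma(g_\cK)\vee\bigvee_{\alpha\in\cL}C_\alpha,
\]
omitting the first disjunct if $\cK=\emptyset$. Let $H$ be the disjunction of all the formulas $H_{a,\sigma}$.

\emph{Correctness.} By Lemma~\ref{lem:centers}, every implicant $\alpha$ of $f$ lies in one of these sets $\cA_{a,\sigma}$. If $\alpha\in\cL$, then $C_\alpha(\alpha)=1$. If $\alpha\in\cK$, then $\alpha$ is an implicant of $g_\cK$, so $F_\sigma(g_\cK)$ outputs $1$ on it by Lemma~\ref{lem:formula}.

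Now let $\beta$ be an implicate of $f$. It is an implicate of every $g_\cK\le f$, so every $F_\sigma(g_\cK)$ outputs $0$ on it. For each implicant $\alpha$, the subcubes $R(\alpha)$ and $R(\beta)$ are disjoint. So $\alpha$ and $\beta$ take opposite stable values in some coordinate, and $C_\alpha(\beta)=0$. By Fact~\ref{fact:criterion}, $H$ is a hazard-free formula for $f$.

\emph{Size.} By Lemmas~\ref{lem:formula}, \ref{lem:kernel} and~\ref{lem:peel}, the size of $H_{a,\sigma}$ is at most
\[
n\left(2^n+\kappa^{-n}2^p\left(\frac32\right)^h\left(\frac53\right)^n+2\kappa^{7n}\binom nh1.07^h\right).
\]
There are $O(n^2(27/16)^p)$ centers, so we multiply each of the three summands by $(27/16)^p$. For the first, $p\le n/4$ and $27/16<1.14^4$ give
\[
(27/16)^p\,2^n\le2.28^n.
\]
For the second, $3p+h\le n$ gives
\[
\left(\frac{27}{16}\right)^p\kappa^{-n}2^p\left(\frac32\right)^h\left(\frac53\right)^n
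=\kappa^{-n}\left(\frac32\right)^{3p+h}\left(\frac53\right)^n
\le\left(\frac5{2\kappa}\right)^n=\left(\frac{200}{81}\right)^n.
\]
For the third, we use $27/16<1.191^3$, $3p\le n-h$, $\kappa^7<1.091$ and the binomial theorem:
\[
\left(\frac{27}{16}\right)^p\kappa^{7n}\binom nh1.07^h
\le1.091^n\binom nh1.07^h\,1.191^{n-h}
\le(1.091\cdot2.261)^n\le2.467^n.
\]
The largest of the three bases is $200/81=2.4691\ldots$. Summing over the $n+1$ values of $a$, the size of $H$ is $O(n^4(200/81)^n)=O(2.47^n)$.

\emph{Depth.} The formula $H$ has four layers of unbounded fan-in gates. Since $\log2.47<1.305$, Fact~\ref{fact:balance} gives depth at most $1.305n+O(1)$ at the same size.
\end{proof}

\section{Lower bounds for piecewise unate formulas}\label{sec:lower}

In this section we complete the proofs of Theorems~\ref{thm:pu-worst} and~\ref{thm:pu-random}. We first check that these lower bounds apply to the method of \cite{LS25}.

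\begin{remark}\label{rem:derivative}
The sum in Theorem~\ref{thm:LS-derivative} is at least $\sizepu(f)$. By negating $f$ if necessary, assume that $X\subseteq f^{-1}(0)$. For each $y\in X$, substitute the literals $\ell_{y,i}$ into an optimal monotone formula for $\df(y;\cdot)$. This gives a unate formula. On an implicant $\alpha$ its value is at least $\df(y;D_y(\alpha))=1$. On an implicate $\beta$ that covers $y$ its value is at most $\df(y;U(\beta))=0$. The conjunction over $y\in X$ therefore accepts all implicants and rejects all prime implicates, and it is hazard-free by Fact~\ref{fact:criterion}.
\end{remark}

\subsection{Unate formulas reject few prime implicates}

Let $P_0(f)$ be the set of prime implicates of $f$. For a formula $G$, let $Z(G)$ be the set of \emph{Boolean} inputs on which $G$ outputs $0$.

\begin{lemma}[Prime implicates inject into zeros]\label{lem:inject}
If $G_1,\dots,G_m$ are unate and their conjunction is a hazard-free formula for $f$, then $|P_0(f)|\le\sum_j|Z(G_j)|$.
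\end{lemma}
\begin{proof}
For each $j$, fix $y^{(j)}\in\bits^n$ that falsifies every literal occurring in $G_j$. Let $\beta\in P_0(f)$, choose $j$ with $G_j(\beta)=0$, and write $y=y^{(j)}$.

We claim that $\beta$ covers $y$. Otherwise $\beta_i=\neg y_i$ for some $i$. Replacing $\beta_i$ by $\un$ lowers every literal of $G_j$ on $x_i$ from $1$ to $\un$. The gates are minima and maxima, so $G_j$ still outputs $0$. The modified string is then an implicate of $f$, contradicting the primality of $\beta$.

It follows that $\beta$ also covers $z:=y^{U(\beta)}$, so $z\in Z(G_j)$. The pair $(j,z)$ determines $y$ and $U(\beta)$, and hence $\beta$.
\end{proof}

Call $f$ \emph{$\delta$-random} if its values are independent and each equals $1$ with probability $\delta\in(0,1)$. A small formula is unlikely to have a large zero set that avoids $f^{-1}(1)$. Combining this with the previous lemma gives the following.

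\begin{lemma}[Counting]\label{lem:counting}
For a $\delta$-random $f$, with probability $1-O(n^{-3})$ uniformly in $\delta$,
\[
\sizeand(f)\ge\frac{\delta}{4\ln n}\,|P_0(f)|.
\]
\end{lemma}
\begin{proof}
There are at most $4^s2^s(2n+2)^s\le(32n)^s$ formulas of size $s$. If such a formula $G$ has $|Z(G)|>4s\ln n/\delta$, then
\[
\Pr[Z(G)\subseteq f^{-1}(0)]\le e^{-\delta|Z(G)|}\le n^{-4s}.
\]
Hence, except with probability $\sum_{s\ge1}(32n^{-3})^s=O(n^{-3})$, every formula $G$ with $Z(G)\subseteq f^{-1}(0)$ has size at least $\delta|Z(G)|/(4\ln n)$. This applies to every conjunct of a formula for $f$, and Lemma~\ref{lem:inject} finishes the proof.
\end{proof}

A string $\beta$ of dimension $d$ is a prime implicate exactly when $f$ vanishes on $R(\beta)$ but on none of the $n-d$ subcubes obtained by flipping one stable coordinate of $\beta$. These $n-d+1$ subcubes are disjoint. So for a $\delta$-random $f$,
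\begin{equation}\label{eq:prime}
\Pr[\beta\in P_0(f)]=q(1-q)^{n-d},\qquad\text{where }q:=(1-\delta)^{2^d}.
\end{equation}
If $d\ge1$ and $q\le1/n$, this probability is at least $q/e$.

\subsection{The worst case}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:pu-worst}]
Let $n$ be large and $d:=\lfloor n/5\rfloor$. Choose $\delta$ so that $q=1/n$ in \eqref{eq:prime}. Then
\[
\delta=1-\exp(-2^{-d}\ln n)\ge2^{-d-1}\ln n.
\]
For a $\delta$-random $g$, the fraction of $d$-dimensional strings that are prime implicates lies in $[0,1]$ and has expectation at least $1/(en)$. It is therefore at least $1/(2en)$ with probability at least $1/(2en)$. This exceeds the failure probability in Lemma~\ref{lem:counting}, so some $g$ satisfies
\[
\sizeand(g)\ge\frac{2^{-d}}8\cdot\frac1{2en}\binom nd2^{n-d}
=\frac{(5/2)^n}{16en}\binom nd\left(\frac15\right)^d\left(\frac45\right)^{n-d}
=\Omega\left(\frac{(5/2)^n}{n^{3/2}}\right),
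\]
where the last step uses Stirling's formula.

Now let $f:=g\oplus x_{n+1}$. Setting $x_{n+1}=0$ in a hazard-free formula for $f$, or $x_{n+1}=1$ in one for $\neg f$, gives a hazard-free formula for $g$ of the same size and shape. Thus $\sizepu(f)\ge\sizeand(g)$, which proves the bound for $n+1$ variables.
\end{proof}

\subsection{Random functions}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:pu-random}]
Take $\delta=1/2$ and $d:=\lceil\log\log n\rceil=\log\log n+\theta$, where $0\le\theta<1$. Then $q=n^{-2^\theta}\le1/n$. Since $2^\theta\le1+\theta$, we have $n^dq\ge n^{\log\log n-1}$. Let $Y$ be the number of prime implicates of dimension $d$. By \eqref{eq:prime},
\[
\mathbb E[Y]\ge\left(\frac nd\right)^d2^{n-d}\cdot\frac qe\ge2^n\cdot n^{\log\log n-1-o(1)}.
\]

The variable $Y$ is a sum of indicators. Each depends on at most $(n+1)2^d$ values of $f$, and each value of $f$ affects at most $(n+1)\binom nd$ of them. So each indicator is independent of all but $\Delta:=(n+1)^22^d\binom nd=2^{o(n)}$ of the indicators, and $\mathrm{Var}[Y]\le\Delta\,\mathbb E[Y]$. By Chebyshev's inequality, $Y\ge\mathbb E[Y]/2$ with high probability.

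Lemma~\ref{lem:counting} now gives $\sizeand(f)\ge2^nn^{\log\log n-1-o(1)}$ with high probability. The same holds for $\neg f$, which is also uniformly random.
\end{proof}

\section{Open problems}\label{sec:open}

The worst-case hazard-free formula size is now known to lie between $(1-o(1))2^n/\log n$ and $O(2.47^n)$. We have no reason to believe that the base $2.47$ is optimal, and the question of \cite{LS25} remains.

\begin{question}
Does every $f:\bits^n\to\bits$ satisfy $\size^\un_F(f)\le2^{(1+o(1))n}$?
\end{question}

The formula that beats $(5/2)^n$ has four layers. The lower bound of Theorem~\ref{thm:pu-worst} does not cover three-layer formulas whose middle gates compute non-unate formulas.

\begin{question}
Is there a constant $c<5/2$ such that every function has a hazard-free formula of size $O(c^n)$ with three layers of unbounded fan-in gates?
\end{question}

Finally, by Theorem~\ref{thm:pu-random}, a substantially better bound for random functions needs formulas that are not piecewise unate.

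\begin{question}
Does a uniformly random function satisfy $\size^\un_F(f)\le2^n\cdot n^{O(1)}$ with high probability?
\end{question}

\end{document}
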